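\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title[Optimal Mass Dependence of QEI Bounds]
{The Optimal Mass Dependence of Quantum Energy Inequality Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eveson and Fewster [J. Math. Phys. {\bf 48} 093506 (2007)] showed that the
energy density of a free scalar field of mass $m$ in $d$-dimensional Minkowski
space cannot stay below a level of order $-m^d(m\tau_0)^{1/2}\e^{-m\tau_0/2}$
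for an inertial proper time $\tau_0$. We determine the best possible bound of
this kind, in every dimension $d\ge2$, up to a relative error of order
$(m\tau_0)^{-1}$. It is an explicit multiple of
$-m^d(m\tau_0)^{-1/2}\e^{-m\tau_0}$, and is asymptotically equal to the Casimir
energy density at the centre of a Dirichlet ball of diameter $\tau_0$, although
the two never coincide. We also find the order of magnitude of the optimal
bound for all $m$ and $\tau_0$, and show that no choice of sampling function in
the Fewster--Eveson inequality attains it at large mass.
\end{abstract}
\maketitle

\section{Introduction}

The energy density of a quantum field can be negative, but Quantum Energy
Inequalities (QEIs) limit how negative it can remain, and for how long. Let
$\phi$ be the real, minimally coupled scalar field of mass $m>0$ in Minkowski
space of dimension $d\ge2$. Its energy density on the inertial curve $\bx=0$ is
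$$\rho_\psi(t)=\tfrac12\langle{:}\dot\phi^2+|\nabla\phi|^2+m^2\phi^2{:}(t,0)
\rangle_\psi .$$
Here $\psi$ is any Hadamard state, that is, a state whose two-point function
differs from that of the vacuum by a smooth function. Writing
$\widehat g(\omega)=\int\e^{\i\omega t}g(t)\,\d t$, the QEI of Fewster and
Eveson~\cite{FE98} reads
\begin{equation}\label{eq:FE}
\int g(t)^2\rho_\psi(t)\,\d t\ge-\frac{\kappa_dm^d}{\pi}\int_m^\infty
W(\omega/m)|\widehat g(\omega)|^2\,\d\omega
\end{equation}
for real $g\in C_0^\infty(\R)$, where
$$W(\lambda)=\int_1^{|\lambda|}u^2(u^2-1)^{(d-3)/2}\,\d u,\qquad
\kappa_d=\frac{1}{(4\pi)^{b}\,\Gamma(b)},\qquad b=\frac{d-1}2 .$$

We are concerned with the greatest magnitude of negative energy density that
can be maintained for a time $\tau_0$, namely
$$\Q(m,\tau_0)=-\inf_\psi\ \sup_{|t|<\tau_0/2}\rho_\psi(t).$$
By scaling, $\tau_0^d\Q$ depends only on $x=m\tau_0$. Fewster and
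Pfenning~\cite{FP06} used \eqref{eq:FE} to bound it independently of $x$, and so
obtained a priori constraints on Casimir energy densities. Eveson and
Fewster~\cite{EF07} proved that
\begin{equation}\label{eq:powers}
\Q(m,\tau_0)\le C_{d,n}\,m^dx^{-2n}\qquad(n\ge d/2)
\end{equation}
with constants $C_{d,n}$ of order $4^n(2n)!$, and deduced that
\begin{equation}\label{eq:EF}
\Q(m,\tau_0)=O\bigl(m^dx^{1/2}\e^{-x/2}\bigr)\qquad(x\to\infty).
\end{equation}
Their constants come from a polyharmonic eigenvalue whose asymptotics are known
exactly (see also~\cite{BW04}), so nothing more can be gained from that step. We
know of no later improvement of \eqref{eq:EF}. They also observed that the
ground state energy density on a cylinder decays at twice the rate in
\eqref{eq:EF}, and left open whether this is due to other states, to their
estimates, or to \eqref{eq:FE} itself.

In this paper we find the true behaviour of $\Q$. The relevant comparison turns
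out to be with a ball. The ground state energy density at the centre of a ball
of diameter $\tau_0$, with Dirichlet boundary conditions, was computed by
Saharian~\cite[Eq.~(2.39)]{S01}. It is $-\Cas(m,\tau_0)$, where
\begin{equation}\label{eq:Cas}
\Cas(m,\tau_0)=\frac{\kappa_d}{\pi}\int_0^\infty\mu^{d-3}
\Bigl[(m^2-\xi^2)S_{b-1}\bigl(\tfrac{\mu\tau_0}2\bigr)
+(m^2+\xi^2)S_{b}\bigl(\tfrac{\mu\tau_0}2\bigr)\Bigr]\d\xi,
\end{equation}
$\mu=\sqrt{m^2+\xi^2}$, and $S_\nu=K_\nu/I_\nu$ is a ratio of modified Bessel
functions. Our main result is the following.

\begin{theorem}
For each $d\ge2$ there is a constant $c_d$ such that, for all $m,\tau_0>0$,
\begin{equation}\label{eq:main}
\Cas(m,\tau_0)<\Q(m,\tau_0)\le
\frac{\sqrt{2\pi}\,\kappa_d}{\tau_0^d}\,(x+c_d)^{d-1/2}\e^{-x}.
\end{equation}
The ratio of the upper bound to the lower bound is bounded for $0<x<\infty$,
and is $1+O(1/x)$ as $x\to\infty$. In particular,
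\begin{equation}\label{eq:asymp}
\Q(m,\tau_0)=\sqrt{2\pi}\,\kappa_d\,m^d\,\frac{\e^{-m\tau_0}}{\sqrt{m\tau_0}}
\Bigl(1+O\Bigl(\frac1{m\tau_0}\Bigr)\Bigr).
\end{equation}
\end{theorem}

Thus the rate of decay in \eqref{eq:EF} is doubled, and the new rate, power and
constant are all optimal. For $d=4$ the constant is $(2\pi)^{-3/2}$. It also
follows that the best constants in \eqref{eq:powers} are asymptotic to
$\kappa_d(2n-1)!$ as $n\to\infty$. We do not find the exact value of $\Q$ at
finite $x$, and we have not computed $c_d$, although the inequality
\eqref{eq:ratio} behind the upper bound is explicit for every mass.

The upper bound cannot be derived from \eqref{eq:FE}. We return instead to the
point-splitting argument of~\cite{F00}, and take positive frequencies with
respect to a parameter other than proper time. A change of parameter also
underlies Flanagan's optimal bound for the massless field in two
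dimensions~\cite{Fl97}. In addition we rotate the pair $(\dot\phi,m\phi)$ along
the curve. This is analogous to the freedom in the choice of frame noted
in~\cite{F00} and recently exploited in~\cite{FL26}. Our sampling function is a
modified `exponential of semicircle' window, whose ordinary Fourier transform
was studied by steepest descent in~\cite{B21}.

Sec.~\ref{sect:reduction} reduces the upper bound to an oscillatory integral,
which is estimated in Sec.~\ref{sect:estimates}. States giving the lower bound
are constructed in Sec.~\ref{sect:states}, and the proof is completed in
Sec.~\ref{sect:optimal}. We return to the cylinder in Sec.~\ref{sect:example}.
In Sec.~\ref{sect:remarks} we prove that \eqref{eq:FE} loses at least a factor
of order $x$, and explain our choice of parameter.

\section{Reduction to an oscillatory integral}\label{sect:reduction}

By scaling we may take $\tau_0=2$, so that $x=2m$. For $\omega>m$ write
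$k=\sqrt{\omega^2-m^2}$. If $u$ is a compactly supported distribution on $\R$,
and $\phi(u)$ is the field smeared with $u$ along the curve, then
\begin{equation}\label{eq:pos}
\begin{split}
\langle{:}\phi(\bar u)\phi(u){:}\rangle_\psi
&\ge-\kappa_d\int_m^\infty k^{d-3}|\widehat u(\omega)|^2\,\d\omega,\\
\langle{:}\nabla\phi(\bar u)\cdot\nabla\phi(u){:}\rangle_\psi
&\ge-\kappa_d\int_m^\infty k^{d-1}|\widehat u(\omega)|^2\,\d\omega .
\end{split}
\end{equation}
These inequalities express the positivity of $\psi$, the right-hand sides being
minus the vacuum expectation values. To justify them, convolve
$u(t)\delta(\bx)$ with a smooth, compactly supported probability density on
spacetime. This does not increase the modulus of the Fourier transform, and the
left-hand sides converge as the mollifier shrinks because $\psi$ is Hadamard.

For $|t|<1$ put
$$r=\sqrt{1-t^2},\qquad y=\frac tr,\qquad X=t\dot\phi+mr\phi,\qquad
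Y=r\dot\phi-mt\phi .$$
Then $y$ ranges over $\R$, $\d t=r^3\,\d y$, and
$X^2+Y^2=\dot\phi^2+m^2\phi^2$. The kernel
$$T(t,t')=\tfrac12\langle{:}\nabla\phi(t)\cdot\nabla\phi(t')+X(t)X(t')
+Y(t)Y(t'){:}\rangle_\psi$$
is real, symmetric and continuous on $[-1,1]^2$, and $T(t,t)=\rho_\psi(t)$.

Let $g$ be real, bounded and continuous on $(-1,1)$, and let
$g_\alpha=\e^{\i\alpha y}g$, extended by zero. We have
$X(g_\alpha)=\phi(mrg_\alpha-(tg_\alpha)')$ and
$Y(g_\alpha)=-\phi(mtg_\alpha+(rg_\alpha)')$, so \eqref{eq:pos} gives
\begin{equation}\label{eq:alpha}
\iint\overline{g_\alpha(t)}g_\alpha(t')T(t,t')\,\d t\,\d t'\ge
-\frac{\kappa_d}2\int_m^\infty k^{d-1}\sum_{j=0}^2|F_j(\omega,\alpha)|^2
\,\d\omega,
\end{equation}
where
$$F_j=\int_{-1}^1p_j\,\e^{\i\omega t}g_\alpha\,\d t,\qquad p_0=1,\quad
p_1=\frac{\omega t-\i mr}k,\quad p_2=\frac{\i\omega r-mt}k .$$
Multiply \eqref{eq:alpha} by $\pi^{-1}\e^{-\delta\alpha^2}$ and integrate over
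$\alpha>0$. The left-hand side of \eqref{eq:alpha} is even in $\alpha$, so this
produces a Gaussian approximate identity in $y-y'$. Since $r^3g$ is a bounded,
continuous and integrable function of $y$, the limit as $\delta\to0^+$ is
$\int r^6g^2\rho_\psi\,\d y$. With $\|\cdot\|$ denoting the norm of
$L^2((0,\infty),\d\alpha)$, we obtain the QEI
\begin{equation}\label{eq:QEI}
\int_{-1}^1r^3g^2\rho_\psi\,\d t\ge-\frac{\kappa_d}{2\pi}\,\Num,\qquad
\Num=\int_m^\infty k^{d-1}\sum_{j=0}^2\|F_j(\omega,\cdot)\|^2\,\d\omega .
\end{equation}
An average of $\rho_\psi$ cannot exceed its supremum, so
\begin{equation}\label{eq:ratio}
\Q(m,2)\le\frac{\kappa_d}{2\pi}\,\frac{\Num}{\int_{-1}^1r^3g^2\,\d t}.
\end{equation}

We now choose
\begin{equation}\label{eq:g}
g=r^{b-1}\chi\,\e^{mr},\qquad\chi=\Bigl(\frac{mr}{1+mr}\Bigr)^d .
\end{equation}
Then $r^3g^2=r^d\chi^2\e^{2mr}$ and $1-2d/(mr)\le\chi^2\le1$, so Laplace's
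method at $t=0$ gives
\begin{equation}\label{eq:den}
\int_{-1}^1r^3g^2\,\d t=\sqrt{\pi/m}\;\e^{2m}\bigl(1+O(1/m)\bigr).
\end{equation}
It remains to estimate $\Num$.

\section{Estimates for the oscillatory integral}\label{sect:estimates}

\begin{lemma}\label{lem:N}
For the function \eqref{eq:g} and $m\ge6$, we have
$\Num=2\pi^2m^{d-1}+O(m^{d-2})$.
\end{lemma}

The proof occupies this section. The positive constants $C$ and $c$, and those
implied by $O$, depend only on $d$. We write $F_j$ as a contour integral, and
then treat three ranges of $k$ with three different contours.

\subsection*{The contour integral}
Substitute
$$t=\tfrac12(w+w^{-1}),\qquad s=\i r=\tfrac12(w-w^{-1}),$$
so that $0\le t\le1$ corresponds to the quarter circle from $w=\i$ to $w=1$,
and $\d t=s\,\d w/w$. With $w_0=(\omega+m)/k$ and $v=w/w_0$ we have
\begin{equation}\label{eq:p}
p_{1,2}=\frac{v\pm v^{-1}}2
=\frac1{2k}\Bigl((\omega-m)w\pm\frac{\omega+m}w\Bigr),\qquad
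\e^{\i\omega t+mr}=\e^{\i kp_1},
\end{equation}
and hence
\begin{equation}\label{eq:mod}
|\e^{\i kp_1}|=\exp\Bigl[-\frac{\Im w}2\Bigl(\omega-m-\frac{\omega+m}{|w|^2}
\Bigr)\Bigr]=\exp\Bigl[-\frac{k\Im v}2\Bigl(1-\frac1{|v|^2}\Bigr)\Bigr].
\end{equation}
Noting that $\chi=(ms/(ms+\i))^d$, define
$$B_0=s^b\e^{-\alpha t/s},\qquad B=\chi B_0,\qquad
L_j=\int\e^{\i kp_1}p_jB\,\frac{\d w}w .$$
In the region $|w|>1$, $\Re w>0$ we have $\Re s>0$ and
$$\Re\frac ts=\frac{|w|^4-1}{|w^2-1|^2}>0 .$$
For each $\alpha>0$ the integrand is therefore holomorphic there, and it is
continuous up to the part of the boundary with $\Im w\ge0$.

The reflection $t\mapsto-t$ of $(-1,1)$ conjugates $\e^{\i\omega t}g_\alpha$ and
sends $p_{1,2}$ to $-\overline{p_{1,2}}$. Taking $L_j$ along the quarter circle
from $1$ to $\i$, we find that
\begin{equation}\label{eq:FL}
F_0=2\Re(\e^{\i\gamma}L_0),\qquad F_{1,2}=2\i\Im(\e^{\i\gamma}L_{1,2}),\qquad
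\gamma=-\tfrac\pi2(b+1).
\end{equation}
On the imaginary axis above $w=\i$, the function $\e^{\i\omega t}g_\alpha$ is
real, while $\d t$, $p_1$ and $p_2$ are imaginary. Segments of this axis thus
contribute nothing to \eqref{eq:FL}. By Cauchy's theorem, \eqref{eq:FL} holds
for any path in the region from $1$ to a point of that axis. By \eqref{eq:mod},
and because $\omega>m$, the path may instead end in a ray of direction
$\e^{\i\pi/4}$.

Put $z=w-1$. All our paths lie in the set
$$\Sigma=\{|\arg z|\le\pi/3\}\cup\{|w|\ge3,\ 0\le\arg w\le\pi/2\}.$$
On $\Sigma$ we have $|w|-1\ge|z|/2$, whence
$$\|\e^{-\alpha t/s}\|^2=\frac{|w^2-1|^2}{2(|w|^4-1)}\le\frac{4|z|}{|w|}.$$
From $s=z(1+w^{-1})/2$ we see that $|s|\le|z|$ and $-\pi/3\le\arg s\le\pi/2$ on
$\Sigma$. The latter implies $|ms+\i|\ge\frac12\max(1,m|s|)$. Thus
\begin{equation}\label{eq:B}
\|B_0\|\le2|z|^{d/2}|w|^{-1/2}\le C|z|^b,\qquad|\chi|\le C\min(1,m|z|)^d
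\qquad(w\in\Sigma).
\end{equation}

\subsection*{The range $1\le k\le m^2$}
Here the main contribution comes from the saddle point $w_0$, at which $s=m/k$
and $t=\omega/k$. Put
$$q=1-\frac1{w_0},\quad\Lambda=kq^2,\quad
\eps=\frac{\omega^2}{km^2}=\frac1k+\frac k{m^2},\quad
M^2=\|B_0(w_0)\|^2=\Bigl(\frac mk\Bigr)^{d-1}\frac m{2\omega}.$$
Since $m/(2\omega)\le q\le2m/\omega$, we have $1/4\le\eps\Lambda\le4$. Also
$\eps\le2$, so $\Lambda\ge1/8$. Substitute $z=(w_0-1)\zeta$, so that
$v=1-q+q\zeta$ and
$$L_j=q\,\e^{\i k}\int\exp\Bigl(\frac{\i\Lambda(\zeta-1)^2}{2v}\Bigr)a_j(\zeta)
\,\d\zeta,\qquad a_j=\frac{p_jB}v .$$
As $m/k\le w_0-1\le2m/k$, \eqref{eq:B} gives
\begin{equation}\label{eq:Bzeta}
\|B_0\|,\ \|B\|\le CM|\zeta|^{d/2}|v|^{-1/2}\qquad(|\arg\zeta|\le\pi/3).
\end{equation}
We integrate along the segment from $\zeta=0$ to $(1-\i)/2$, and then along the
ray from that point through $\zeta=1$.

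On the segment, $\zeta=\e^{-\i\pi/4}u$ with $0\le u\le1/\sqrt2$, and
$|v|\le1-cq$. By \eqref{eq:mod},
$$|\e^{\i kp_1}|\le\e^{-c\Lambda u/|v|^2}\le C(\Lambda u)^{-7/4}|v|^{7/2}.$$
Moreover $|p_j|\le1/|v|$ and $d\ge2$, so $\|a_j\|\le CMu|v|^{-5/2}$. The segment
therefore contributes $O(qM\Lambda^{-7/4})=O(k^{-1/2}M\eps^{5/4})$ to $L_j$.

On the ray, $\zeta=1+\e^{\i\pi/4}u$ with $u\ge-1/\sqrt2$. The point $v$ lies on
the same ray, so $|\arg v|\le\pi/4$ and $1/\sqrt2\le|v|\le1+|u|$. The integrand
is $\Psi(u,\sqrt\Lambda\,u)$, where $\Psi(u,\sigma)=\e^{-\sigma^2/(2v)}a_j$.
Cauchy's estimates for $a_j$ on discs of radius $1/8$, together with
\eqref{eq:Bzeta}, give
$$\|\partial_u^l\Psi(u,\sigma)\|\le CM(1+\sigma^6)(1+|u|)^{d/2}
\e^{-c\sigma^2/(1+|u|)}\qquad(0\le l\le3).$$
Expand $\Psi$ to second order about $u=0$ at fixed $\sigma$, set
$u=\sigma/\sqrt\Lambda$, and integrate over $\sigma\ge-\sqrt{\Lambda/2}$.
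Because $|u|\le\sqrt8\,|\sigma|$, the integral of the remainder is
$O(M\Lambda^{-3/2})$. The other terms are polynomials times
$\e^{-\sigma^2/2}$, and their integrals can be extended to $\R$ with an error of
the same order. The result is
$$\sqrt{2\pi}\Bigl[a_j+\frac\i{2\Lambda}\bigl(a_j''+3qa_j'+\tfrac34q^2a_j\bigr)
\Bigr]_{\zeta=1}+O(M\Lambda^{-3/2}).$$
In terms of $D=w\,\d/\d w=(v/q)\,\d/\d\zeta$, we have shown that
\begin{equation}\label{eq:saddle}
L_j=\sqrt{\frac{2\pi}k}\,\e^{\i(k+\pi/4)}\Bigl\{\Bigl[p_jB+\frac\i{2k}
\bigl(D^2-\tfrac14\bigr)(p_jB)\Bigr]_{w_0}+O(M\eps^{5/4})\Bigr\}.
\end{equation}

Next we remove $\chi$. On the disc $|\zeta-1|\le1/2$ we have $|s|\ge m/(4k)$, so
$\chi=1+O(\eps)$, and at its centre $\chi=1-\i dk/m^2+O(\eps^2)$. For any $h$
holomorphic on this disc, Cauchy's estimates bound $k^{-1}(D^2-\frac14)h$ at the
centre by $C\eps\sup\|h\|$. The expression in braces in \eqref{eq:saddle} is
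therefore $U_j+\i Z_j+O(M\eps^{5/4})$, where
$$U_j=(p_jB_0)(w_0),\qquad
Z_j=\frac1{2k}\bigl[\bigl(D^2-\tfrac14\bigr)(p_jB_0)\bigr]_{w_0}
-\frac{kd}{m^2}\,U_j$$
are \emph{real} functions of $\alpha$, and $\|Z_j\|\le CM\eps$. At $w_0$ we have
$p_1=D^2p_1=1$ and $p_2=Dp_1=0$, so
$$U_1=U_0,\qquad\|U_0\|=M,\qquad U_2=0,\qquad Z_1-Z_0=U_0/(2k).$$
With $\vartheta=k-\pi b/2-\pi/4$, \eqref{eq:FL} now gives
\begin{equation}\label{eq:F01}
\begin{split}
F_0&=\sqrt{8\pi/k}\,\bigl(U_0\cos\vartheta-Z_0\sin\vartheta
+O(M\eps^{5/4})\bigr),\\
F_1&=\i\sqrt{8\pi/k}\,\bigl(U_0\sin\vartheta+Z_1\cos\vartheta
+O(M\eps^{5/4})\bigr),
\end{split}
\end{equation}
and $\|F_2\|\le Ck^{-1/2}M\eps$. Hence
$$\sum_{j=0}^2\|F_j\|^2=\frac{8\pi M^2}k\Bigl(1+\frac{\sin2\vartheta}{2k}
+O(\eps^{5/4})\Bigr).$$
Since $\d\omega=k\,\d k/\omega$, this range contributes
$$4\pi m^d\int_1^{m^2}\Bigl(1+\frac{\sin2\vartheta}{2k}+O(\eps^{5/4})\Bigr)
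\frac{\d k}{m^2+k^2}$$
to $\Num$. The first term integrates to $\pi/(2m)+O(m^{-2})$. The second gives
$O(m^{-2})$ by the second mean value theorem. The third is at most
$$\frac C{m^2}\int_1^mk^{-5/4}\,\d k+\frac C{m^{5/2}}\int_m^{m^2}k^{-3/4}\,\d k
=O(m^{-2}).$$
The contribution is thus $2\pi^2m^{d-1}+O(m^{d-2})$.

\subsection*{The range $k\le1$}
Now $\omega-m\le1/(2m)$ and $2m\le\omega+m\le3m$. Follow the segment
$z=\e^{-\i\pi/4}u$, $0\le u\le m$, and then go anticlockwise along a circle
centred at $w=0$ to the imaginary axis. By \eqref{eq:p}, $k|p_j|\le Cm/|w|$ on
the whole path. On the arc $m\le|w|\le m+1$, so $kp_j$ and $\e^{\i kp_1}$ are
bounded, and \eqref{eq:B} shows that the arc contributes $O(m^b)$ to $kL_j$. On
the segment, \eqref{eq:mod} gives
$$|\e^{\i kp_1}|\le C\e^{-cmu/|w|^2}\le\frac{C|w|^2}{mu},$$
so the integrand of $kL_j$ has norm at most $Cu^{b-1}$. As $b>0$, it follows
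that $k\|F_j\|\le Cm^b$. The contribution to $\Num$ is at most
$$Cm^{d-1}\int_0^1k^{d-2}\,\frac{\d k}\omega=O(m^{d-2}).$$

\subsection*{The range $k\ge m^2$}
Here $6\le m\le\sqrt\omega$. Follow the ray $z=\e^{\i\pi/4}u$, $u\ge0$. On it
$|w|^2\ge1+u$, so
$$\omega-m-\frac{\omega+m}{|w|^2}\ge\frac{\omega u}{1+u}-2\sqrt\omega .$$
The right-hand side is always at least $-2\sqrt\omega$, and is at least
$\sqrt\omega$ when $u\ge6/\sqrt\omega$. Thus
$|\e^{\i kp_1}|\le C\e^{-c\sqrt\omega\,u}$. Also $|p_j|\le C|w|$ and, by
\eqref{eq:B}, $\|B\|\le Cm^du^{3d/2}$. Hence
$\|F_j\|^2\le Cm^{2d}\omega^{-3d/2-1}$, and the contribution to $\Num$ is at
most
$$Cm^{2d}\int_{m^2}^\infty\omega^{-d/2-2}\,\d\omega=O(m^{d-2}).$$

This proves Lemma~\ref{lem:N}. Combining it with \eqref{eq:ratio} and
\eqref{eq:den}, we obtain
\begin{equation}\label{eq:upper}
\Q(m,2)\le\sqrt\pi\,\kappa_d\,m^{d-1/2}\e^{-2m}\bigl(1+O(1/m)\bigr)
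\qquad(m\to\infty).
\end{equation}

\section{States of sustained negative energy density}\label{sect:states}

We keep $\tau_0=2$ and fix any $m>0$. The ground state in a ball is not a state
on Minkowski space, so it cannot be used directly in the definition of $\Q$. We
approximate it by means of the deformation argument of Fulling, Narcowich and
Wald~\cite{FNW81}.

We need three standard facts about Klein--Gordon equations with a smooth
potential. The ground state of a static equation satisfies the microlocal
spectrum condition~\cite{SV00}. This condition propagates from a neighbourhood
of a Cauchy surface to the whole spacetime, and the two-point functions of any
two states satisfying it, for the same equation, differ by a smooth
function~\cite{R96,SV01}.

\begin{lemma}\label{lem:ball}
There are Hadamard states $\psi_n$ on Minkowski space such that $\rho_{\psi_n}$
is constant on $(-1,1)$, with value tending to $-\Cas(m,2)$ as $n\to\infty$.
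\end{lemma}

\begin{proof}
Choose nonnegative $V_n\in C_0^\infty(\{|\bx|>1\})$ increasing to $+\infty$ at
each point with $|\bx|>1$. Let $A_0=-\nabla^2+m^2$ and $A_n=A_0+V_n$ for
$n\ge1$, acting in $L^2(\R^{d-1})$. Let $\phi_n$ be the quantum field obeying
$(\partial_t^2+A_n)\phi_n=0$, in the Fock representation of its ground state
$\Omega_n$.

Take $\delta>0$ such that $V_n=0$ for $|\bx|\le1+\delta$, and a smooth real
function $\theta(t)$ equal to $1$ for $t\le-\delta$ and to $0$ for
$t\ge\delta$. Let $\phi_n'$ solve the equation with potential $\theta V_n$ and
agree with $\phi_n$ for $t<-\delta$. Let $\phi$ solve the free equation and
agree with $\phi_n'$ for $t>\delta$. Cauchy evolution preserves the commutation
relations, so $\Omega_n$ defines a state $\psi_n$ of the free field $\phi$. It
is Hadamard by the facts above. In the backward cone $t<1-|\bx|$ we have
$\theta V_n=V_n$, so $\phi_n'=\phi_n$ there. In the forward cone $t>|\bx|-1$ we
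have $\theta V_n=0$, so $\phi=\phi_n'$ there. Hence $\phi=\phi_n$ in the double
cone $|t|+|\bx|<1$. Since $\Omega_n$ is stationary, $\rho_{\psi_n}$ has a
constant value $\rho_n$ on $(-1,1)$.

At $t=0$, the two-point functions of $\phi_n$ and $\dot\phi_n$ are the kernels
of
$$\tfrac12A_n^{-1/2}=\frac1\pi\int_0^\infty(A_n+\xi^2)^{-1}\,\d\xi,\qquad
\tfrac12A_n^{1/2}=\frac1\pi\int_0^\infty\bigl(1-\xi^2(A_n+\xi^2)^{-1}\bigr)
\d\xi .$$
Let $H_n(\bx,\bx')$ be the kernel of $(A_0+\xi^2)^{-1}-(A_n+\xi^2)^{-1}$. The
first of these resolvents has kernel $G(|\bx-\bx'|)$, where
$$G(R)=(2\pi)^{-b}(\mu/R)^{b-1}K_{b-1}(\mu R),\qquad\mu^2=m^2+\xi^2,$$
and $0\le H_n\le G(|\bx-\bx'|)$ because $V_n\ge0$. In the unit ball, $H_n$ is
annihilated by $-\nabla^2+\mu^2$ in each variable. The maximum principle gives
$H_n\le G(1/2)$ for $|\bx|\le1$ and $|\bx'|\le1/2$. By interior elliptic
estimates, each derivative of $H_n$ is $O(\e^{-\mu/4})$ for
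$|\bx|,|\bx'|\le1/4$, uniformly in $n$. We may therefore differentiate and take
coincidence limits under the integral sign, to find that
\begin{equation}\label{eq:rhon}
\rho_n=-\frac1{2\pi}\int_0^\infty
\bigl[(m^2-\xi^2+\nabla\cdot\nabla')H_n\bigr](0,0)\,\d\xi .
\end{equation}

The quadratic forms of $A_n$ increase to that of the Dirichlet operator
$A_\infty$ on the unit ball. By the monotone convergence theorem for
forms~\cite{Si78}, $(A_n+\xi^2)^{-1}\to(A_\infty+\xi^2)^{-1}\oplus0$ strongly.
In view of the uniform estimates, we may pass to the limit in \eqref{eq:rhon}.
The limiting kernel $H(\cdot,\bx')$ is the solution of
$(-\nabla^2+\mu^2)H=0$ in the ball which equals $G(|\bx-\bx'|)$ on its boundary.
Thus
\begin{align*}
H(\bx,0)&=(2\pi)^{-b}S_{b-1}(\mu)\,(\mu/|\bx|)^{b-1}I_{b-1}(\mu|\bx|),\\
\nabla'H(\bx,0)&=(2\pi)^{-b}S_b(\mu)\,(\mu/|\bx|)^{b}I_b(\mu|\bx|)\,\bx .
\end{align*}
It follows that $H(0,0)=2\kappa_d\mu^{d-3}S_{b-1}(\mu)$ and
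$\nabla\cdot\nabla'H(0,0)=2\kappa_d\mu^{d-1}S_b(\mu)$, so
$\rho_n\to-\Cas(m,2)$.
\end{proof}

This shows that $\Q\ge\Cas$. One might expect equality, but the states can
always be improved by adding a small two-particle component.

\begin{lemma}\label{lem:strict}
For every $m>0$ we have $\Q(m,2)>\Cas(m,2)$.
\end{lemma}

\begin{proof}
Let $j_l$ be the $l$th positive zero of the Bessel function $J_b$. Then
$u_l=x_1|\bx|^{-b}J_b(j_l|\bx|)$ is an eigenfunction of $A_\infty$ with
eigenvalue $\omega_l^2=m^2+j_l^2$. It vanishes at the origin, where its gradient
is a nonzero multiple of the first coordinate vector.

We claim that the functions $\e^{-\i(\omega_l+\omega_{l'})t}$ span a dense
subspace of $C[-1,1]$. With $\beta_l=(l+b/2-1/4)\pi$, McMahon's
expansion~\cite[Eq.~9.5.12]{AS64} gives
$$\omega_l^2-\beta_l^2=m^2-\frac{4b^2-1}4
+\frac{(4b^2-1)(7-4b^2)}{48\beta_l^2}+O(\beta_l^{-4}).$$
As $m>0$ and $4b^2=(d-1)^2\ne7$, the constant term and the coefficient of
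$\beta_l^{-2}$ cannot both vanish. So $\omega_l-\beta_l$ tends to zero but is
nonzero for large $l$, and the $\omega_l$ take infinitely many values modulo
$\pi$. For fixed $l'$, the sequence $(\omega_l+\omega_{l'})_l$ has density
$1/\pi$, and sequences with different values of $\omega_{l'}$ modulo $\pi$ are
eventually disjoint. The set of all sums therefore has infinite density. By
Jensen's formula, the Fourier transform of a nonzero measure on $[-1,1]$ has
only $O(R)$ zeros of modulus at most $R$. The claim follows by the Hahn--Banach
theorem. In particular, some finite linear combination $P$ of these functions
has $\Re P\le-1$ on $[-1,1]$.

Choose $\varphi\in C_0^\infty(0,\infty)$ with $\varphi(\omega_l^2)=1$ for the
indices occurring in $P$. Extend $u_l$ by zero and put
$u_{l,n}=\varphi(A_n)u_l$. The mode functions
$$f_{l,n}(t,\cdot)=2^{-1/2}A_n^{-1/4}\e^{-\i t\sqrt{A_n}}u_{l,n}$$
are smooth. Resolvent convergence implies that
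$h(A_n)u_l\to h(\omega_l^2)u_l$ in $L^2$ for continuous $h$ of compact support.
Hence, for every $N$, both $A_n^Nf_{l,n}$ and its time derivative converge in
$L^2$, uniformly for $|t|\le1$. As $A_n=A_0$ in the ball, elliptic regularity
shows that $f_{l,n}\to(2\omega_l)^{-1/2}\e^{-\i\omega_lt}u_l$, together with its
first derivatives, uniformly on the segment $|t|\le1$, $\bx=0$.

Let $\Xi_n=\sum c_{ll'}a^*(u_{l,n})a^*(u_{l',n})\Omega_n$, where $a^*$ is the
creation operator, and consider the state of $\phi$ obtained by normalising
$\Omega_n+\eta\,\Xi_n$, with $\eta>0$. Its two-point function differs from that
of $\psi_n$ by a finite sum of products of smooth solutions, so it is Hadamard.
On $(-1,1)$ its energy density is
$$\rho_n+2\eta\Re\sum c_{ll'}\bigl(\dot f_{l,n}\dot f_{l',n}
+\nabla f_{l,n}\cdot\nabla f_{l',n}+m^2f_{l,n}f_{l',n}\bigr)(t,0)+O(\eta^2),$$
uniformly in $t$ and $n$. Each bracket converges uniformly to a nonzero multiple
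of $\e^{-\i(\omega_l+\omega_{l'})t}$, so we can choose the $c_{ll'}$ to make the
sum converge to $P$. For small $\eta$, and then large $n$, the energy density is
at most $-\Cas(m,2)-\eta$ throughout $(-1,1)$.
\end{proof}

\section{The optimal bound}\label{sect:optimal}

We can now prove the Theorem. The first inequality in \eqref{eq:main} is
Lemma~\ref{lem:strict}. Restoring $\tau_0$ in \eqref{eq:upper} gives
$$\tau_0^d\Q\le\sqrt{2\pi}\,\kappa_d\,x^{d-1/2}\e^{-x}(1+C/x)
\le\sqrt{2\pi}\,\kappa_d\,(x+C)^{d-1/2}\e^{-x}$$
for $x$ greater than some $x_0$. Since $W(\lambda)\le C\lambda^d$, any fixed
nonzero $g\in C_0^\infty(-1,1)$ in \eqref{eq:FE} shows that $\tau_0^d\Q$ is
bounded for $x\le x_0$. Enlarging the constant, we obtain the second inequality
in \eqref{eq:main} for all $x$.

For large $\mu$ we have $S_\nu(\mu)=\pi\e^{-2\mu}(1+O(1/\mu))$
\cite[\S9.7]{AS64}. When $\tau_0=2$, the square bracket in \eqref{eq:Cas} is
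therefore $\pi\e^{-2\mu}(2m^2+O(\mu))$, and Laplace's method gives
$$\Cas(m,2)=\sqrt\pi\,\kappa_d\,m^{d-1/2}\e^{-2m}\bigl(1+O(1/m)\bigr),$$
in agreement with~\cite[Eq.~(2.43)]{S01}. So the ratio of the two bounds in
\eqref{eq:main} is $1+O(1/x)$, and \eqref{eq:asymp} follows. Finally,
$K_b\ge K_{b-1}>0$ and $0<I_b<I_{b-1}$ for $b\ge1/2$, so $S_b>S_{b-1}>0$. The
integrand in \eqref{eq:Cas} is thus positive, even for $m=0$. By Fatou's lemma,
$\Cas(m,2)$ is bounded away from zero for bounded $m$. The ratio of the two
bounds is therefore bounded for all $x$, and the Theorem is proved.

The least admissible constant in \eqref{eq:powers} is
$C^*_{d,n}=\sup_xx^{2n-d}\tau_0^d\Q$. For $n\ge d$, the function
$x^{2n-d}(x+c_d)^{d-1/2}\e^{-x}$ increases on $(0,n]$, so \eqref{eq:main} gives
$$C^*_{d,n}\le\sqrt{2\pi}\,\kappa_d\,(1+c_d/n)^d\sup_xx^{2n-1/2}\e^{-x}
\sim\sqrt{2\pi}\,\kappa_d\,(2n)^{2n-1/2}\e^{-2n}.$$
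Putting $x=2n$ in \eqref{eq:asymp} gives a matching lower bound. By Stirling's
formula,
$$C^*_{d,n}\sim\kappa_d\,(2n-1)!\qquad(n\to\infty),$$
which is smaller than the constant of~\cite{EF07} by a factor of order $n4^n$.

\section{Example: Cylinder spacetimes}\label{sect:example}

The proof of \eqref{eq:QEI} involves the state only in a neighbourhood of the
closed segment of the curve. As in~\cite{FP06}, the upper bound in
\eqref{eq:main} therefore applies to any Hadamard state on the open double cone
spanned by the segment: apply it to shorter segments and use its continuity in
$\tau_0$.

The example considered in~\cite{EF07} is four-dimensional Minkowski space with
one spatial coordinate made periodic, of period $L$. This contains such a double
cone with $\tau_0=L$. For $mL\to\infty$, the ground state energy density quoted
there and our bound are, respectively,
$$\rho_{\rm cyl}\sim-\frac{m^4\e^{-mL}}{(2\pi)^{3/2}(mL)^{5/2}},\qquad
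-\Q(m,L)\sim-\frac{m^4\e^{-mL}}{(2\pi)^{3/2}(mL)^{1/2}}.$$
The exponential rates now agree, so the slower rate in \eqref{eq:EF} is not
required by any state. The remaining factor $(mL)^2$ cannot be removed from a
state-independent bound, because of the states in Lemma~\ref{lem:ball}.

\section{Remarks on the role of $t/\sqrt{1-t^2}$}\label{sect:remarks}

We first show that \eqref{eq:FE} does become less sharp at large mass, which was
one of the possibilities raised in~\cite{EF07}.

\begin{proposition}
There is $c>0$, depending only on $d$, such that
$$m^d\int_m^\infty W(\omega/m)|\widehat g(\omega)|^2\,\d\omega\ge
c\,m^{d+1/2}\e^{-2m}\int g^2\,\d t$$
for all $m\ge1$ and all real $g\in C_0^\infty(-1,1)$.
\end{proposition}

\begin{proof}
Assume that $g\ne0$, and put $h(\lambda)=\widehat g(m\lambda)$ and
$E=\int_{|\lambda|>1}W|h|^2\,\d\lambda$. Let $a\ge1$. In the plane slit along
$(-\infty,-a]$ and $[a,\infty)$ we have
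$\Re\sqrt{a^2-\lambda^2}\ge|\Im\lambda|$. So
$h(\lambda)\e^{-m\sqrt{a^2-\lambda^2}}$ is bounded and holomorphic there, with
modulus $|h|$ on the slits. Harmonic measure at $\lambda_0\in(-a,a)$, summed
over the two sides of the slits, has density
$$p(\lambda)=\frac{\sqrt{a^2-\lambda_0^2}}
{\pi|\lambda-\lambda_0|\sqrt{\lambda^2-a^2}}\qquad(|\lambda|>a).$$
Subharmonicity and Jensen's inequality give
$$\log|h(\lambda_0)|^2-2m\sqrt{a^2-\lambda_0^2}\le\int p\log|h|^2\,\d\lambda
\le\log E+\int p\log\frac pW\,\d\lambda .$$
Since $W$ behaves like a power at $\pm1$ and at infinity, the last integral is
bounded for $\lambda_0$ in compact subsets of $(-a,a)$.

For $|\lambda_0|\le3/4$ we take $a=1$, and obtain
$|h(\lambda_0)|^2\le CE\e^{2m-m\lambda_0^2}$. For $3/4\le|\lambda_0|\le11/10$ we
take $a=6/5$, and obtain $|h(\lambda_0)|^2\le CE\e^{19m/10}$. For
$|\lambda|\ge11/10$, the weight $W$ is bounded away from zero. Altogether
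$$\int g^2\,\d t=\frac m{2\pi}\int|h|^2\,\d\lambda\le Cm^{1/2}\e^{2m}E .$$
The left-hand side of the asserted inequality is $m^{d+1}E/2$, so the result
follows.
\end{proof}

Thus every bound on $\Q$ obtained by choosing a sampling function in
\eqref{eq:FE} is at least $c\,m^dx^{1/2}\e^{-x}$. This exceeds the true value by
a factor of order $x$.

We end with a heuristic account of why \eqref{eq:QEI} avoids this loss; it is
not used in the proofs. Equality in \eqref{eq:QEI} would require a state
annihilated by all the smeared fields $\nabla\phi(g_\alpha)$, $X(g_\alpha)$ and
$Y(g_\alpha)$ with $\alpha>0$. At the centre of the Dirichlet ball,
$\nabla\phi$ contains only the frequencies with $J_b(k)=0$, and $\phi$ only
those with $J_{b-1}(k)=0$. For large $k$ these conditions become
$\cos\vartheta=0$ and $\sin\vartheta=0$. By \eqref{eq:F01}, they give precisely
the zeros of the leading terms of $F_0$ and $F_1$, while the rotation to $X$ and
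$Y$ has made $F_2$ negligible.

This happens for all $\alpha$ at once because $\e^{\i\alpha y}$ takes the real
value $\e^{-\alpha\omega/m}$ at the saddle point, and so does not move the
zeros. The factor $\e^{\i\alpha t}$ which leads to \eqref{eq:FE} would shift
$\vartheta$ by an amount depending on $\alpha$.

\end{document}
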